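\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Lam}{\mathrm{L}}
\newcommand{\CIRL}{\mathcal{CIRL}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{\backslash}
\newcommand{\val}[1]{\underline{#1}}
\newcommand{\To}{\Rightarrow}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
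{\Large Substructural Consequence Is Complete for Its Resource Interpretation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract}\ {\small Multiset consequence is usually motivated by reading formulas as types of resources. Taken literally, this reading interprets a formula as a set of finite multisets of resources, and fusion as the division of a multiset into two parts. We prove that the full Lambek calculus with exchange, in the language of fusion, implication and meet, is complete for this semantics. One kind of resource is enough: every underivable sequent is refuted by cofinite sets of natural numbers. More generally, a cancellative commutative monoid provides a complete semantics exactly when it is not a torsion group. The same construction shows that the Lambek calculus with fusion and meet is complete for regular languages over two letters, which extends Pentus' completeness theorem both to meet and to regular languages. In the presence of exchange and weakening it gives completeness for ideals of numerical semigroups. It follows that the identities of product, quotient and intersection of ideals in commutative rings are exactly those of commutative integral residuated lattices.}

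\section{Introduction}

Whoever gives up the rule of Contraction has to explain why two copies of a premiss should be worth more than one. The customary explanation is that premisses are resources, which are spent when they are used \cite{Girard}. It leads to the \emph{internal consequence relation} of a sequent calculus \cite{Avron}, which holds between a finite multiset $\Gamma$ and a formula $\varphi$ when $\Gamma\To\varphi$ is derivable. The leading example is provided by the full Lambek calculus with exchange, $\FL_e$.

Cintula, Gil-F\'erez, Moraschini and Paoli \cite{CGMP} developed an abstract theory of consequence between multisets, which has been carried further in \cite{BBCT,MPKT}. Their completeness theorems apply to all substitution-invariant multiset deductive relations, and for this very reason say nothing about what a resource is. They leave aside the question whether the substructural calculi really describe the behaviour of resources. That question is the subject of the present paper.

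\paragraph{The resource interpretation.}

Fix a set $A$ of kinds of resources, and let $A^\flat$ be the monoid of finite multisets over $A$. Let a formula stand for the set of multisets that yield it. A multiset yields $\varphi\cdot\psi$ if it can be divided into a part that yields $\varphi$ and a part that yields $\psi$. It yields $\varphi\wedge\psi$ if it yields both. It yields the implication $\varphi\ld\psi$ if adding to it any multiset that yields $\varphi$ produces one that yields $\psi$. Every sequent derivable in $\FL_e$ is valid under this interpretation, and the problem is whether the converse holds. Models of this kind are van Benthem's numerical models \cite{vB}. If $A^\flat$ is replaced by $\mathbb R^n$, fusion and implication become the Minkowski operations of mathematical morphology, for which the completeness question was raised in \cite{AvB}.

Without fusion there is no difficulty: take the formulas themselves as resources, and let $\Gamma$ yield $\varphi$ when $\Gamma\To\varphi$ is derivable. With fusion this model breaks down. The sequent $p,\,p\ld(q\cdot r)\To q\cdot r$ is derivable, yet its antecedent cannot be divided into a part that derives $q$ and a part that derives $r$. The familiar remedies are to close products under a nucleus, as in phase semantics \cite{Girard}, or to admit arbitrary semigroups \cite{Bu86}. Both abandon the literal reading.

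\paragraph{Language models.}

If the order of resources matters, multisets become words and formulas denote formal languages. This is the intended semantics of Lambek's calculus \cite{Lambek}. Buszkowski proved completeness in the absence of fusion, where meet can be added and regular languages suffice \cite{Bu82,Bu96}. Completeness with fusion, but without meet, is a well-known theorem of Pentus \cite{Pe95,Pe98}. For the different semantics of binary relations, Andr\'eka and Mikul\'as \cite{AM} could treat fusion and meet together; see \cite{KKS,Ku} for recent accounts. As far as we know, three questions have remained open:
\begin{enumerate}
\item Is the commutative calculus with fusion complete for sets of multisets?
\item Is the Lambek calculus with both fusion and meet complete for languages?
\item Do regular languages suffice when fusion is present?
\end{enumerate}
We answer all three in the affirmative by a single construction, which does not rely on Pentus' theorem.

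\paragraph{Dividing without end.}

The obstacle is that a resource of type $p\ld(p\cdot p)$ can be applied over and over, and each application calls for a new division, whereas a finite multiset can be divided only finitely often. We handle a bounded number of rounds exactly, by means of \emph{tokens}, and all later rounds by means of \emph{saturated} resources, which yield every formula in sight. Saturation has to meet two demands that pull in opposite directions. A saturated resource together with a token must be divisible into two saturated resources, and yet a bounded sum of initial tokens must never be saturated. Lemma~\ref{l:halving} shows that these demands can be reconciled.

The practice of adjoining generic factors for products and generic witnesses for implications comes from \cite{Bu86,AM}, and free groups and weights already play a role in Pentus' work on the Lambek calculus. The phenomenon behind Lemma~\ref{l:halving}, namely that $xI\subseteq I^2$ may hold for an ideal $I$ although $x\notin I$, is familiar in commutative algebra \cite{RR}. We outline the results in Subsection~\ref{overview}, after fixing the terminology.

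\section{Preliminaries}

\subsection{Calculi and consequence relations}

Formulas are built from variables by the binary connectives $\cdot$, $\ld$, $/$ and $\wedge$. The \emph{size} $|\varphi|$ of a formula is the number of occurrences of variables and connectives in it. By $\FL$ we mean the following fragment of the full Lambek calculus \cite{GJKO}, in which antecedents are finite sequences of formulas:
\[
\alpha\To\alpha
\qquad
\frac{\Gamma,\alpha,\beta,\Delta\To\chi}{\Gamma,\alpha\cdot\beta,\Delta\To\chi}
\qquad
\frac{\Gamma\To\alpha\quad\Delta\To\beta}{\Gamma,\Delta\To\alpha\cdot\beta}
\qquad
\frac{\Gamma,\alpha_i,\Delta\To\chi}{\Gamma,\alpha_1\wedge\alpha_2,\Delta\To\chi}
\qquad
\frac{\Gamma\To\alpha\quad\Gamma\To\beta}{\Gamma\To\alpha\wedge\beta}
\]
\[
\frac{\Pi\To\alpha\quad\Gamma,\beta,\Delta\To\chi}{\Gamma,\Pi,\alpha\ld\beta,\Delta\To\chi}
\qquad
\frac{\alpha,\Gamma\To\beta}{\Gamma\To\alpha\ld\beta}
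\qquad
\frac{\Pi\To\alpha\quad\Gamma,\beta,\Delta\To\chi}{\Gamma,\beta/\alpha,\Pi,\Delta\To\chi}
\qquad
\frac{\Gamma,\alpha\To\beta}{\Gamma\To\beta/\alpha}
\]
The calculus $\FL_w$ adds Weakening, which leads from $\Gamma,\Delta\To\chi$ to $\Gamma,\alpha,\Delta\To\chi$. The calculus $\Lam$ is $\FL$ with Lambek's restriction that antecedents be nonempty. If antecedents are read as finite multisets, these three calculi become the \emph{commutative} calculi $\FL_e$, $\FL_{ew}$ and $\Lam_e$. Cut is admissible in all six, but we shall not need this fact.

We also recall two notions from \cite{CGMP}, for formulas that may contain the constant $1$. Let $\CIRL$ be the class of commutative integral residuated lattices. For finite multisets $\Gamma$ and $\Delta$, we write $\Gamma\vdash_{\CIRL}\Delta$ if the inequality $\prod\Gamma\leq\prod\Delta$ holds in $\CIRL$. A \emph{hypermatrix} is a pair $\langle\mathbf A,F\rangle$ in which $\mathbf A$ is an algebra and $F\subseteq A^\flat$ is closed under submultisets. For a class $\mathsf H$ of hypermatrices, $\Gamma\vDash_{\mathsf H}\Delta$ means that
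\[
\mathfrak C\uplus f(\Gamma)\in F\quad\Longrightarrow\quad\mathfrak C\uplus f(\Delta)\in F
\]
for all $\langle\mathbf A,F\rangle\in\mathsf H$, all $\mathfrak C\in A^\flat$ and all evaluations $f$ in $\mathbf A$. Here $\uplus$ is multiset sum.

\subsection{Resource models}

We denote the identity of a monoid by $\varepsilon$, or by $0$ in additive notation.

\begin{definition}
A \emph{valuation} in a semigroup $M$ assigns a set $v(p)\subseteq M$ to each variable $p$. It is extended to formulas by
\begin{align*}
v(\alpha\cdot\beta)&=\{ab: a\in v(\alpha),\ b\in v(\beta)\},&
v(\alpha\ld\beta)&=\{u\in M: v(\alpha)\,u\subseteq v(\beta)\},\\
v(\alpha\wedge\beta)&=v(\alpha)\cap v(\beta),&
v(\beta/\alpha)&=\{u\in M: u\,v(\alpha)\subseteq v(\beta)\}.
\end{align*}
A sequent $\varphi_1,\dots,\varphi_r\To\psi$ \emph{holds} under $v$ if $v(\varphi_1)\cdots v(\varphi_r)\subseteq v(\psi)$. For $r=0$, we require that $M$ be a monoid and $\varepsilon\in v(\psi)$. A calculus is \emph{complete for} $M$ if it derives all of its sequents that hold under every valuation in $M$.
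\end{definition}

An \emph{ideal} of a monoid $M$ is a set $X\subseteq M$ with $MXM\subseteq X$. An \emph{ideal valuation} is one that assigns ideals to the variables, and hence to all formulas. A \emph{numerical semigroup} is a cofinite submonoid of $\langle\N,+,0\rangle$.

Soundness is a routine induction on derivations. Sequents derivable in $\Lam$ hold under all valuations in semigroups, those derivable in $\FL$ under all valuations in monoids, and those derivable in $\FL_w$ under all ideal valuations. The same is true of the commutative calculi and commutative semigroups.

\subsection{Overview of the results}\label{overview}

In Section~\ref{tokens} we attach to a sequent a finite system of tokens, and show that words of tokens can be told apart in a finite group. In Section~\ref{saturation} we construct the saturated resources and realise the tokens as numbers or as words. In Section~\ref{completeness} the two parts are combined. The main result is:

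\begin{main}[see Theorem~\ref{t:multisets}]
The calculus $\FL_e$ is complete for a cancellative commutative monoid $M$ iff $M$ is not a torsion group. In particular, it is complete for $A^\flat$ whenever $A\neq\emptyset$. In $\N$, every underivable sequent is refuted by cofinite sets.
\end{main}

The non-commutative reading of the same proof gives:

\begin{main}[see Theorem~\ref{t:languages}]
Every sequent that is not derivable in $\FL$, or in $\Lam$, is refuted by regular languages over two letters, in the free monoid or in the free semigroup respectively.
\end{main}

Finally, for the monotonic consequence relations studied in \cite{CGMP}, we obtain:

\begin{main}[see Theorem~\ref{t:ideals} and Corollary~\ref{c:rings}]
A sequent is derivable in $\FL_{ew}$ iff it holds for the ideals of all numerical semigroups, iff it holds for the ideals of all commutative rings.
\end{main}

\section{Tokens}\label{tokens}

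From here to the end of Subsection~\ref{truth} we fix one of the six calculi, call it $S$, and a sequent $\varphi_1,\dots,\varphi_r\To\psi$ of $S$. Let $\Phi$ be the set of its subformulas, and put
\[
n=1+|\psi|+\sum_{i=1}^r(|\varphi_i|+1).
\]
We speak of the \emph{commutative case} when $S$ is commutative. A \emph{word} of tokens is a finite multiset in the commutative case and a finite sequence otherwise. Accordingly, juxtaposition of words is multiset sum or concatenation.

\subsection{Basic definitions and facts}

Each token will have a \emph{label} in $\Phi$ and a \emph{rank} in $\{0,\dots,n\}$. For a word $\X$ of tokens, $\X\vdash\chi$ means that $\Gamma\To\chi$ is derivable in $S$, where $\Gamma$ is the corresponding word of labels.

\begin{definition}
For every formula in $\Phi$ there are two tokens of rank $0$ with that label. These are the \emph{initial} tokens. Suppose that $d<n$ and that the tokens of rank at most $d$ have been defined. We introduce one \emph{event} for each instance of the following clauses in which the greatest rank in the input is $d$:
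\begin{enumerate}
\item[$\bullet$] If $g$ has label $\alpha\cdot\beta$, the input is $g$ and the output is a word $g_1g_2$ with labels $\alpha$ and $\beta$.\hfill(\emph{Splitting})
\item[$\bullet$] If $g$ has label $\alpha_1\wedge\alpha_2$ and $i\in\{1,2\}$, the input is $g$ and the output is one token with label $\alpha_i$.\hfill(\emph{Projection})
\item[$\bullet$] If $g$ has label $\alpha\ld\beta$ (resp.\ $\beta/\alpha$), and $\X$ is a word of length at most $n$ with $\X\vdash\alpha$, the input is $\X g$ (resp.\ $g\X$) and the output is one token with label $\beta$.\hfill(\emph{Application})
\end{enumerate}
All tokens in these outputs are new and pairwise distinct. They are the tokens of rank $d+1$.
\end{definition}

There are finitely many tokens and events. A word is \emph{light} if it has length at most $n$ and all its tokens have rank less than $n$. Thus there are finitely many light words.

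A \emph{reduction step} replaces an occurrence of the output of an event, as a factor or as a submultiset, by the input of that event. A word is \emph{normal} if no step applies to it.

\begin{lemma}\label{l:reduction}
Every word $\X$ reduces in finitely many steps to a normal word $\X^*$. If $\X$ is nonempty then so is $\X^*$, and if $\X\vdash\chi$ then $\X^*\vdash\chi$.
\end{lemma}

\begin{proof}
Give a token of rank $d$ the weight $(n+2)^d$. An input has between $1$ and $n+1$ tokens, all of smaller rank than those of the output. Hence each step lowers the total weight and preserves nonemptiness. On labels, each step is an application of a left rule of $S$.
\end{proof}

We fix one such $\X^*$ for every $\X$.

\subsection{Separating words in a finite group}

Let $G$ be the free group, or in the commutative case the free Abelian group, generated by the initial tokens and the first outputs $g_1$ of the splitting events. We define a homomorphism $\gamma$ from words to $G$ by induction on rank. On the generators of $G$ it is the identity. If an event has input $\X$ and a single output $g$, then $\gamma(g)=\gamma(\X)$. If it has input $g$ and output $g_1g_2$, then $\gamma(g_2)=g_1^{-1}\gamma(g)$. In this way $\gamma(\X^*)=\gamma(\X)$ for all $\X$.

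\begin{lemma}\label{l:decoding}
Let $\X,\X'$ be normal words and let $w\neq w'$ be initial tokens.
\begin{enumerate}
\item If $\gamma(\X)=\gamma(\X')$, then $\X=\X'$.
\item If $w^{-1}\gamma(\X)=w'^{-1}\gamma(\X')$, then $\X=w\Y$ for some word $\Y$.
\item If $\gamma(\X)w^{-1}=\gamma(\X')w'^{-1}$, then $\X=\Y w$ for some word $\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the events in order of nondecreasing rank of their outputs. We argue by induction along this list, considering at each stage only the tokens introduced so far. The outputs of an event with a single output do not occur in normal words, so only splitting events need attention.

In the commutative case, the first claim is clear for words of initial tokens. Suppose that the last event has output $g_1g_2$. A normal word does not contain both $g_1$ and $g_2$. Hence the exponent of $g_1$ in $\gamma(\X)$ determines the multiplicities of both tokens in $\X$. We delete them from $\X$ and $\X'$ and apply the induction hypothesis. For the other two claims, the words $\X w'$ and $\X'w$ are normal and have the same image under $\gamma$. They are therefore equal, and $w$ occurs in $\X$.

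In the non-commutative case we prove the three claims together. For words of initial tokens the first is clear. If $\X$ does not begin with $w$, then $w^{-1}\X$ is a reduced group word that begins with $w^{-1}$. On the other hand, the reduced form of $w'^{-1}\X'$ is positive or begins with $w'^{-1}$. This proves the second claim, and the third is symmetric.

Now suppose that the last event has input $g$ and output $g_1g_2$. The current group is a free product $G'*\langle g_1\rangle$, where $G'$ belongs to the previous stage. By Lemma~\ref{l:reduction} and the induction hypothesis, $\gamma(\Y)\neq1$ for every nonempty word $\Y$ of earlier tokens. Write
\[
\X=\X_0f_1\X_1\cdots f_s\X_s,
\]
where $f_i\in\{g_1,g_2\}$ and the $\X_i$ are normal words of earlier tokens. Then
\begin{equation}\label{e:product}
\gamma(\X)=x_0\,g_1^{e_1}\,x_1\cdots g_1^{e_s}\,x_s,
\end{equation}
where $x_0=\gamma(\X_0)$, and $\langle e_i,x_i\rangle$ is $\langle1,\gamma(\X_i)\rangle$ if $f_i=g_1$ and $\langle-1,\gamma(g\X_i)\rangle$ if $f_i=g_2$.

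If $e_{i+1}=-e_i$, then $x_i\neq1$. Indeed, for $e_i=1$ the word $\X_i$ is nonempty because $\X$ is normal, and for $e_i=-1$ the word $g\X_i$ is nonempty. By the normal form theorem for free products \cite{LS}, an expression with this property is unique. Thus $\gamma(\X)$ determines $s$, the $f_i$ and the $\gamma(\X_i)$, and the first claim follows by induction.

Multiplying \eqref{e:product} by $w^{-1}$ on the left changes only $x_0$. So the hypothesis of the second claim gives $w^{-1}\gamma(\X_0)=w'^{-1}\gamma(\X'_0)$, whence $\X_0$ begins with $w$. Multiplying on the right changes only $x_s$. So the hypothesis of the third claim shows that $\X$ and $\X'$ have the same $s$ and the same $f_i$, and that $\gamma(\X_s)w^{-1}=\gamma(\X'_s)w'^{-1}$, after cancelling $\gamma(g)$ if necessary. Hence $\X_s$ ends with $w$.
\end{proof}

\begin{lemma}\label{l:finite}
There are a finite group $K_0$ and a homomorphism $\kappa\colon G\to K_0$ that is injective on
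\[
E=\{\gamma(\X),\ w^{-1}\gamma(\X),\ \gamma(\X)w^{-1}:\X\text{ light},\ w\text{ initial}\}.
\]
We may take $K_0$ cyclic of prime order in the commutative case, and alternating of degree at least $5$ otherwise.
\end{lemma}

\begin{proof}
The set $E$ is finite. In the commutative case, choose a homomorphism $G\to\Z$ that is injective on $E$ and reduce modulo a large prime. Otherwise, use the facts that free groups are residually finite \cite{LS} and that every finite group embeds in all sufficiently large alternating groups.
\end{proof}

\section{Saturated resources}\label{saturation}

\subsection{A halving lemma}

Put $k=2^n$. For $\x\in\N^k$, let $\Sigma\x$ be the sum of the coordinates of $\x$, and let $\one=\langle1,\dots,1\rangle$. For $0\leq d\leq n$, define
\[
I_d=\{\x\in\N^k:\text{for }1\leq j\leq d,\text{ at least }2^{n-j}\text{ coordinates of }\x\text{ are}\geq j\}.
\]
These sets are upward closed, and $\N^k=I_0\supseteq I_1\supseteq\dots\supseteq I_n$. We abbreviate $\min\{d+1,n\}$ by $d^+$.

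\begin{lemma}\label{l:halving}
We have $(n-1)\one\notin I_n$, and for all $d\leq n$,
\[
\one+I_d\subseteq I_{d^+}+I_{d^+}\subseteq I_{d^+}.
\]
\end{lemma}

\begin{proof}
Every member of $I_n$ has a coordinate $\geq n$, which gives the first claim. For the second, we may assume that $d<n$, since $I_n\subseteq I_{n-1}$. Let $\x\in I_d$. For $1\leq j\leq d+1$, at least $2^{n-j+1}$ coordinates of $\one+\x$ are $\geq j$. List the coordinates of $\one+\x$ in nonincreasing order. Let $\y_1$ keep those in odd positions and $\y_2$ those in even positions, with zeros elsewhere. Then $\y_1+\y_2=\one+\x$, and each $\y_i$ has at least $2^{n-j}$ coordinates $\geq j$. The last inclusion holds by upward closure.
\end{proof}

\subsection{Measuring numbers and words}

Choose distinct primes $q_1,\dots,q_k$ greater than $n(k+1)$ and than $|K_0|$. Let $K_1$ be the cyclic group $\Z_{q_1}\times\dots\times\Z_{q_k}$, and write $\overline{\x}$ for the image of $\x\in\Z^k$ in $K_1$. Put $K=K_0\times K_1$.

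Let $U$ be the additive monoid $\Z$ in the commutative case, and the free monoid $B^*$ on a two-letter alphabet $B$ otherwise. In both cases $U$ is cancellative, and we write it multiplicatively when the cases are treated together.

\begin{lemma}\label{l:ruler}
There are a homomorphism $h=\langle h_0,h_1\rangle\colon U\to K_0\times K_1$ and a map $\|\cdot\|\colon U\to\Z$ such that, for all $u,u'\in U$, $x\in K$ and $s,t\in\N$:
\begin{enumerate}
\item $\|\varepsilon\|=0$ and $\|u\|+\|u'\|\leq\|uu'\|\leq\|u\|+\|u'\|+1$.
\item There is $z\in U$ with $\|z\|=s$ and $h(z)=x$.
\item If $\|u\|\geq s+t+1$, then $u=u_1u_2$ with $\|u_1\|\geq s$, $\|u_2\|\geq t$ and $h(u_1)=x$.
\item The set $\{u:\|u\|\geq s\}$ is a regular language if $U=B^*$, and equals $\{u:u\geq s|K|\}$ if $U=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the commutative case $K$ is cyclic, of order $Q$ say. Let $h$ be any surjective homomorphism and $\|u\|=\lfloor u/Q\rfloor$. The interval $[sQ,(s+1)Q)$ contains an integer of each value in $K$. This integer serves as $z$ in (2) and as $u_1$ in (3). The other claims are clear.

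In the non-commutative case, let $\sigma,\tau$ generate $K_0$ and let $c$ generate $K_1$. The subgroup generated by $\langle\sigma,c\rangle$ and $\langle\tau,0\rangle$ has commutator subgroup $K_0\times\{0\}$, because $K_0$ is perfect and $K_1$ is Abelian. Hence it is $K$. As $K$ is finite, we obtain a surjective monoid homomorphism $h\colon B^*\to K$.

By concatenating words of suitable values, choose a word $D$ such that $h(D)$ is the identity and every element of $K$ is the value of a proper prefix of $D$. Let $\|u\|$ be the greatest number of pairwise disjoint occurrences of $D$ as a factor of $u$. Claim (1) holds because at most one of a family of disjoint occurrences in $uu'$ meets both $u$ and $u'$. For (2), take $D^s$ followed by a proper prefix of $D$ of value $x$; this word is too short to contain $s+1$ disjoint occurrences. For (3), write $u=aDb$ with $\|a\|\geq s$ and $\|b\|\geq t$, and cut $D$ after a prefix of value $h(a)^{-1}x$. The set in (4) is $(B^*D)^sB^*$.
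\end{proof}

\begin{definition}
For $0\leq d\leq n$ and $m\in\Z$, let $J^d_m$ be the set of all $u\in U$ for which there is $\x\in I_d$ with
\[
h_1(u)=\overline{\x+m\one}\quad\text{and}\quad\|u\|\geq\Sigma\x+m(k+1).
\]
We write $J_m$ for $J^n_m$, and call its elements \emph{saturated at level} $m$.
\end{definition}

The level $m$ will be compared with the size of a formula, and the index $d$ with the rank of a token. The next lemma collects all that we need to know about these sets.

\begin{lemma}\label{l:levels}
The following hold for all $d,d'\leq n$ and $m,m'\in\Z$.
\begin{enumerate}
\item $J^d_{m+1}\subseteq J^{d^+}_m\subseteq J^d_m$. \hfill(Descent)
\item $J^d_mJ^{d'}_{m'}\subseteq J^{\max\{d,d'\}}_{m+m'}$ and $\varepsilon\in J^0_0$. \hfill(Addition)
\item If $m,m'\geq1$, $u\in J^d_{m+m'+1}$ and $y\in K_0$, then $u=u_1u_2$ with $u_1\in J^{d^+}_m$, $u_2\in J^{d^+}_{m'}$ and $h_0(u_1)=y$. \hfill(Division)
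\item If $m\geq1$ and $y\in K_0$, there is $z\in J^0_m$ with $h_0(z)=y$ such that, for all $u\in U$ and $l\in\Z$, if $zu\in J_l$ or $uz\in J_l$, then $u\in J_{l-m-1}$. \hfill(Removal)
\item $\varepsilon\notin J_{1-n}$.
\item $J_1$ is a regular set of nonempty words if $U=B^*$, and a cofinite subset of the positive integers if $U=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\x$ witnesses $u\in J^d_{m+1}$, then $\x+\one$ witnesses $u\in J^{d^+}_m$, by Lemma~\ref{l:halving}. The second inclusion holds because $I_{d^+}\subseteq I_d$.

(2) Add the witnesses and use Lemma~\ref{l:ruler}(1). The zero vector witnesses $\varepsilon\in J^0_0$.

(3) Let $\x$ be a witness for $u$. By Lemma~\ref{l:halving}, $\x+\one=\y_1+\y_2$ with $\y_1,\y_2\in I_{d^+}$. Put $s=\Sigma\y_1+m(k+1)$ and $t=\Sigma\y_2+m'(k+1)$. Then
\[
s+t+1=\Sigma\x+(m+m'+1)(k+1)\leq\|u\|.
\]
Lemma~\ref{l:ruler}(3) gives $u=u_1u_2$ with $\|u_1\|\geq s$, $\|u_2\|\geq t$ and $h(u_1)=\langle y,\overline{\y_1+m\one}\rangle$. It follows that $h_1(u_2)=\overline{\y_2+m'\one}$, so $\y_1$ and $\y_2$ are the required witnesses.

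(4) Choose $z$ with $\|z\|=m(k+1)$ and $h(z)=\langle y,\overline{m\one}\rangle$. Then $z\in J^0_m$. If $\x$ witnesses $zu\in J_l$ or $uz\in J_l$, then $h_1(u)=\overline{(\x+\one)+(l-m-1)\one}$ and
\[
\|u\|\geq\Sigma\x+(l-m)(k+1)-1=\Sigma(\x+\one)+(l-m-1)(k+1).
\]
So $\x+\one$ witnesses $u\in J_{l-m-1}$.

(5) A witness $\x\in I_n$ would satisfy $\overline{\x}=\overline{(n-1)\one}$ and $\Sigma\x\leq(n-1)(k+1)$. As every $q_i$ exceeds this bound, $\x=(n-1)\one$, contrary to Lemma~\ref{l:halving}.

(6) The set $I_n$ is nonempty and upward closed, so it maps onto $K_1$. Hence for each $x\in K$ there is $s_x\geq1$ such that $J_1\cap h^{-1}(x)=\{u:h(u)=x,\ \|u\|\geq s_x\}$. Now apply Lemma~\ref{l:ruler}(4).
\end{proof}

\subsection{Realising the tokens}

We now assign to each token $g$ an element $\val g\in U$. For a word $\X$ of tokens, $\val{\X}$ denotes the product of the elements assigned to its letters.

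\begin{lemma}\label{l:realisation}
The assignment can be chosen so that:
\begin{enumerate}
\item If $g$ has label $\chi$ and rank $d$, then $\val g\in J^d_{|\chi|}$ and $h_0(\val g)=\kappa\gamma(g)$.
\item The input and the output of each event have the same value in $U$. Hence $\val{\X^*}=\val{\X}$.
\item If $w$ is initial with label $\chi$, and $\val w\,u\in J_l$ or $u\,\val w\in J_l$, then $u\in J_{l-|\chi|-1}$.
\item $\val{\X}\in J^0_0$ for every word $\X$, and $\val{\X}\in J_1$ if $\X$ is not light.
\end{enumerate}
\end{lemma}

\begin{proof}
For initial tokens use Removal, which gives (1) and (3). Consider an event whose input $\X$ has greatest rank $d$, and let $m$ be the total size of the labels of $\X$. By induction and Addition, $\val{\X}\in J^d_m$.

If the event has a single output $g$, with label $\beta$, put $\val g=\val{\X}$. Since $m\geq|\beta|+1$, Descent gives $\val g\in J^{d+1}_{|\beta|}$. If it has output $g_1g_2$, with labels $\alpha$ and $\beta$, then $m=|\alpha|+|\beta|+1$, and we obtain $\val{g_1}$ and $\val{g_2}$ from Division with $y=\kappa\gamma(g_1)$. In both cases the values of $h_0$ are as claimed, by the definition of $\gamma$. This proves (1) and (2).

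The first part of (4) follows by Addition and Descent. If $\X$ contains a token of rank $n$, then $\val{\X}\in J_1$ for the same reasons. If $\X$ has length greater than $n$, then $\val{\X}\in J^0_{n+1}$, and $n$ applications of Descent give $\val{\X}\in J_1$.
\end{proof}

\section{Completeness}\label{completeness}

\subsection{The truth lemma}\label{truth}

Call a subsemigroup $M$ of $U$ \emph{suitable} if it contains $J_1$ and all the elements $\val g$, and if $\varepsilon\in M$ precisely when $S$ admits empty antecedents. In a suitable $M$ we define the valuation
\begin{equation}\label{e:valuation}
v(p)=J_1\cup\{\val{\X}:\X\vdash p\}.
\end{equation}
By Lemma~\ref{l:realisation}(4), $v(p)$ differs from $J_1$ by a finite set.

\begin{lemma}\label{l:truth}
Let $M$ be suitable and $\chi\in\Phi$.
\begin{enumerate}
\item[\rm(a)] $J_{|\chi|}\subseteq v(\chi)$.
\item[\rm(b)] If $g$ is a token with label $\chi$, then $\val g\in v(\chi)$.
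\item[\rm(c)] If $u\in v(\chi)$, then either $u\in J_{-|\chi|}$, or $u=\val{\X}$ for some word $\X$ with $\X\vdash\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three claims together by induction on $\chi$, using Descent without further mention. Lemma~\ref{l:realisation} has three consequences that apply in every case. First, (c) implies $v(\chi)\subseteq J^0_{-|\chi|}$. Second, if $u\notin J_{-|\chi|}$, then every word with value $u$ is light. Third, for tokens of rank $n$ claim (b) follows from (a), so in (b) we may assume that $g$ has rank less than $n$.

\medskip
\noindent\emph{Variables.} All three claims follow from \eqref{e:valuation}.

\medskip
\noindent\emph{The case $\chi=\alpha\cdot\beta$.} By Division, $J_{|\chi|}\subseteq J_{|\alpha|}J_{|\beta|}$, which gives (a). For (b), the splitting event with input $g$ gives $\val g=\val{g_1}\,\val{g_2}\in v(\alpha)v(\beta)$. For (c), let $u=ab$ with $a\in v(\alpha)$ and $b\in v(\beta)$. If $a\in J_{-|\alpha|}$ or $b\in J_{-|\beta|}$, then $u\in J_{-|\chi|}$ by Addition. Otherwise $a=\val{\X}$ and $b=\val{\Y}$ with $\X\vdash\alpha$ and $\Y\vdash\beta$. Then $u=\val{\X\Y}$ and $\X\Y\vdash\chi$.

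\medskip
\noindent\emph{The case $\chi=\alpha\wedge\beta$.} Claim (a) is immediate, and (b) follows from the two projection events with input $g$. For (c), let $u\in v(\chi)$ with $u\notin J_{-|\chi|}$. By induction, $u=\val{\X}=\val{\Y}$ for light words with $\X\vdash\alpha$ and $\Y\vdash\beta$. Applying $h_0$ gives $\kappa\gamma(\X)=\kappa\gamma(\Y)$. Thus $\gamma(\X)=\gamma(\Y)$ by Lemma~\ref{l:finite}, and $\X^*=\Y^*$ by Lemma~\ref{l:decoding}(1). This word has value $u$. By Lemma~\ref{l:reduction} it derives both $\alpha$ and $\beta$, and hence $\chi$.

\medskip
\noindent\emph{The case $\chi=\alpha\ld\beta$.} For (a), let $u\in J_{|\chi|}$ and $a\in v(\alpha)$. Since $a\in J^0_{-|\alpha|}$, Addition gives $au\in J_{|\beta|+1}\subseteq v(\beta)$.

For (b), let $a\in v(\alpha)$. If $a\in J_{-|\alpha|}$, then $a\,\val g\in J_{|\beta|+1}\subseteq v(\beta)$, because $\val g\in J^0_{|\chi|}$. Otherwise $a=\val{\X}$ for a light word with $\X\vdash\alpha$. There is then an application event with input $\X g$. Its output has label $\beta$ and value $a\,\val g$, so $a\,\val g\in v(\beta)$.

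For (c), let $u\in v(\chi)$ with $u\notin J_{-|\chi|}$, and let $w,w'$ be the two initial tokens with label $\alpha$. By (b) for $\alpha$, the elements $\val w\,u$ and $\val{w'}\,u$ belong to $v(\beta)$. By Lemma~\ref{l:realisation}(3), neither belongs to $J_{-|\beta|}$. Hence there are light words $\X,\X'$ with
\[
\val w\,u=\val{\X},\qquad\val{w'}\,u=\val{\X'},\qquad\X\vdash\beta.
\]
Applying $h_0$, we find that $\kappa(w^{-1}\gamma(\X))=h_0(u)=\kappa(w'^{-1}\gamma(\X'))$. By Lemma~\ref{l:finite}, $w^{-1}\gamma(\X)=w'^{-1}\gamma(\X')$. By Lemma~\ref{l:decoding}(2), $\X^*=w\Y$ for some $\Y$. Cancelling $\val w$ gives $u=\val{\Y}$, and Lemma~\ref{l:reduction} gives $w\Y\vdash\beta$. If $S$ forbids empty antecedents, then $u\neq\varepsilon$, so $\Y$ is nonempty. In every case the right rule for $\ld$ yields $\Y\vdash\chi$.

\medskip
\noindent\emph{The case $\chi=\beta/\alpha$.} This is symmetric, with Lemma~\ref{l:decoding}(3) in place of Lemma~\ref{l:decoding}(2).
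\end{proof}

\begin{proposition}\label{p:main}
Let $M$ be suitable. If $\varphi_1,\dots,\varphi_r\To\psi$ holds under the valuation \eqref{e:valuation} in $M$, then it is derivable in $S$.
\end{proposition}

\begin{proof}
Let $\W=w_1\cdots w_r$, where $w_i$ is an initial token with label $\varphi_i$. This word is light and normal. By Lemma~\ref{l:truth}(b) and the hypothesis, $\val{\W}\in v(\psi)$.

If $\val{\W}$ belonged to $J_{-|\psi|}$, then $r$ applications of Lemma~\ref{l:realisation}(3) would give $\varepsilon\in J_{1-n}$, by the choice of $n$. This contradicts Lemma~\ref{l:levels}(5). So by Lemma~\ref{l:truth}(c), $\val{\W}=\val{\X}$ for a light word with $\X\vdash\psi$. Lemmas~\ref{l:finite} and~\ref{l:decoding}(1) give $\X^*=\W$, and Lemma~\ref{l:reduction} gives $\W\vdash\psi$.
\end{proof}

\subsection{Multisets and languages}

Before stating the main theorem, we exhibit the only obstruction to completeness among cancellative commutative monoids.

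\begin{example}\label{ex:torsion}
Let $\delta=q\ld(p\ld p)$, and consider the sequent
\[
p,\ q,\ \delta\ \To\ p\cdot q\cdot\delta\cdot q\cdot\delta.
\]
It holds under every valuation in a torsion Abelian group. Indeed, let $a\in v(p)$, $b\in v(q)$ and $c\in v(\delta)$, and put $s=b+c$. Then $v(p)+s\subseteq v(p)$. As $-s$ is a positive multiple of $s$, we have $a-s\in v(p)$, and $a+b+c=(a-s)+b+c+b+c$.

The sequent fails in $\N$ for $v(p)=\N$ and $v(q)=\{1\}$, since $1$ belongs to the left-hand side but not to the right-hand side. It is therefore not derivable in $\FL_e$.
\end{example}

\begin{theorem}\label{t:multisets}\mbox{}
\begin{enumerate}
\item Every sequent that is not derivable in $\FL_e$ fails under a valuation in $\N$ by cofinite sets.
\item $\FL_e$ is complete for a cancellative commutative monoid iff the monoid is not a torsion group.
\item $\Lam_e$ is complete for every nonempty cancellative commutative semigroup without identity.
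\end{enumerate}
\end{theorem}

\begin{proof}
The monoid $\N$ is suitable for $\FL_e$, and the sets \eqref{e:valuation} are cofinite by Lemma~\ref{l:levels}(6). So (1) follows from Proposition~\ref{p:main}.

Example~\ref{ex:torsion} gives one direction of (2). In the remaining cases, embed the given semigroup $M$ in its group of fractions. Some element of $M$ has infinite order there, since otherwise $M$ would be a torsion group. Identify the subgroup generated by this element with $\Z$, the element itself being $1$. Then $M_0=M\cap\Z$ contains all positive integers, and it contains $0$ iff $M$ has an identity. Hence $M_0$ is suitable, and an underivable sequent fails in $M_0$ under \eqref{e:valuation}.

It remains to check that the formulas in $\Phi$ have the same values in $M$ as in $M_0$. This is an induction in which only implications need comment. The set $v(\alpha)\subseteq\Z$ is nonempty by Lemma~\ref{l:truth}(b). So if $u\in M$ and $u+v(\alpha)\subseteq v(\beta)\subseteq\Z$, then $u\in M_0$.
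\end{proof}

In particular, the internal consequence relation of $\FL_e$ is complete for $A^\flat$ for every nonempty set $A$, and for $\mathbb R^d$ for every $d\geq1$. Likewise, $\Lam_e$ is complete for the nonempty multisets over $A$.

\begin{theorem}\label{t:languages}
Let $B$ be a two-letter alphabet. Every sequent that is not derivable in $\FL$ fails under a valuation in $B^*$ by regular languages. Every sequent of $\Lam$ that is not derivable in $\Lam$ fails under a valuation in $B^+$ by regular languages.
\end{theorem}

\begin{proof}
The monoid $B^*$ is suitable for $\FL$, and the semigroup $B^+$ is suitable for $\Lam$. The sets \eqref{e:valuation} are regular by Lemma~\ref{l:levels}(6). Apply Proposition~\ref{p:main}.
\end{proof}

The premisses of each rule are smaller than its conclusion, so derivability is decidable. Hence it is decidable whether an inclusion between terms built from product, residuals and intersection holds for all languages, or for all sets of natural numbers.

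\subsection{Ideals and hypermatrices}

Weakening allows resources to be discarded, and so calls for ideal valuations.

\begin{theorem}\label{t:ideals}
A sequent is derivable in $\FL_{ew}$ iff it holds under all ideal valuations in all numerical semigroups. It is derivable in $\FL_w$ iff it holds under all ideal valuations in all regular submonoids of $B^*$.
\end{theorem}

\begin{proof}
Only completeness needs proof. Let $M$ consist of $J_1$ and the values $\val{\X}$ of all words of tokens. Then $M\subseteq J^0_0$, so $MJ_1M\subseteq J_1$ by Addition. It follows that $M$ is a suitable monoid. It differs from $J_1$ by a finite set, and is therefore a numerical semigroup or a regular language, according to the case.

Each set \eqref{e:valuation} is an ideal of $M$. Indeed, consider a product of an element of $v(p)$ and an element of $M$, in either order. If one of the factors lies in $J_1$, then so does the product. Otherwise the factors are $\val{\X}$ and $\val{\Y}$ with $\X\vdash p$, and Weakening gives $\X\Y\vdash p$ and $\Y\X\vdash p$. Now apply Proposition~\ref{p:main}.
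\end{proof}

The ideals of a numerical semigroup $P$ form a commutative integral residuated lattice $\mathbf{Id}(P)$, with unit $P$. As $\FL_{ew}$ is sound for $\CIRL$, Theorem~\ref{t:ideals} shows that an inequality without joins holds in $\CIRL$ iff it holds in every $\mathbf{Id}(P)$. The constant $1$ may occur here, since it equals $p\ld p$ throughout $\CIRL$.

This provides a concrete semantics for the basic multiset deductive relation of \cite{CGMP}. For $u\in P$, let $F_u$ be the set of finite multisets of ideals whose product in $\mathbf{Id}(P)$ contains $u$. One may think of $F_u$ as the shopping lists that can be paid for with the budget $u$. By integrality, $F_u$ is closed under submultisets.

\begin{corollary}
Let $\mathsf H$ be the class of hypermatrices $\langle\mathbf{Id}(P),F_u\rangle$, where $P$ is a numerical semigroup and $u\in P$. For multisets $\Gamma,\Delta$ of formulas in $\cdot,\ld,/,\wedge,1$,
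\[
\Gamma\vdash_{\CIRL}\Delta\quad\iff\quad\Gamma\vDash_{\mathsf H}\Delta.
\]
\end{corollary}

\begin{proof}
The left-hand side says that $\prod f(\Gamma)\subseteq\prod f(\Delta)$ for all $P$ and all evaluations $f$ in $\mathbf{Id}(P)$. This inclusion is preserved by multiplication with any context, which gives the right-hand side. Conversely, it follows from the right-hand side by taking the empty context and letting $u$ vary.
\end{proof}

Residuated lattices were introduced by Ward and Dilworth \cite{WD} as an abstraction of the ideals of a ring. The next result shows that, apart from sums of ideals, no identity was lost in this abstraction.

\begin{corollary}\label{c:rings}
An identity in product, quotient, intersection and the unit ideal holds for the ideals of all commutative rings iff it holds in $\CIRL$. Each such identity that fails in $\CIRL$ fails in a one-dimensional Noetherian domain.
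\end{corollary}

\begin{proof}
The ideals of a commutative ring with unit form a member of $\CIRL$. Conversely, an identity that fails in $\CIRL$ fails in some $\mathbf{Id}(P)$. Let $R$ be the subring of $\mathbb Q[t]$ spanned by the $t^a$ with $a\in P$. It is a one-dimensional Noetherian domain. For an ideal $X$ of $P$, let $\langle X\rangle$ be the span of the $t^a$ with $a\in X$.

The map $X\mapsto\langle X\rangle$ is injective and preserves products, intersections and the unit. It preserves quotients as well. Indeed, a polynomial $f\in R$ satisfies $f\langle X\rangle\subseteq\langle Y\rangle$ iff $u+X\subseteq Y$ for every exponent $u$ that occurs in $f$. So the identity fails for the ideals of $R$.
\end{proof}

We close by marking the limits of these results. Join cannot be added, because the distributive law holds in all resource models and is not derivable even in $\FL_{ew}$ with join \cite{GJKO}. Without Weakening the unit cannot be added either. If $v(1)=\{\varepsilon\}$, then $1\wedge p\To(1\wedge p)\cdot(1\wedge p)$ always holds, whereas it fails in the lattice-ordered group of integers. Nor do the theorems extend in general to derivability from hypotheses: in $B^+$ and in the positive integers, the hypothesis $p\To p\cdot p$ forces $v(p)=\emptyset$, although it does not derive $p\To q$. Finally, our models of $\FL_{ew}$ are numerical semigroups, which need not be free. We have not settled whether $\FL_{ew}$ is also complete for ideal valuations in the free monoids $A^\flat$.

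\end{document}
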